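\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref}
\usepackage{amsrefs}

\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{df}{Definition}[section]

\begin{document}

\title{Observing Maps by Counting Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Achigar, Artigue and Monteverde on the generic observability of locally injective maps of finite dimensional compact metric spaces. The proof counts the values that an observable takes on the union of two orbit segments. It works for every continuous map with totally disconnected fibers, and an example shows that some condition on the fibers is needed.
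\end{abstract}

\section{Introduction}

Let a continuous map $T\colon X\to X$ of a compact metric space describe the evolution of a system, and let a continuous function $f\colon X\to\R$ describe a measurement. The observability problem asks how much of the state $x$ can be recovered from the readings $f(x),f(Tx),f(T^2x),\ldots$ For smooth systems on a manifold of dimension $d$, the theorems of Aeyels \cite{Ae} and Takens \cite{Takens} say that, generically, $2d+1$ readings determine the state.

Gutman \cite{Gut16} obtained the same conclusion for a generic continuous $f$ when $T$ is injective, $\dim X\leq d$, and the sets of points of low period have small dimension. Achigar, Artigue and Monteverde \cite{AAM} allowed $T$ to be only locally injective, in which case the readings determine $T^{2d}x$. Later, Kato \cite{Kato}*{Theorem 4.2} treated maps for which images and preimages of zero-dimensional closed sets are zero-dimensional, assuming that the set of all periodic points has dimension at most zero. Gutman, Levin and Meyerovitch \cite{GLM}*{Theorem 1.5} proved an embedding theorem for finite families of injective maps. The theorem of \cite{AAM} can be deduced from it by restricting the iterates of $T$ to small compact sets, and their work is the closest to ours.

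In this paper we prove the theorem of \cite{AAM} by a counting argument. Suppose that $T^{2d}x\neq T^{2d}y$ and let
\[
F=\{x,\ldots,T^{2d}x\}\cup\{y,\ldots,T^{2d}y\}.
\]
If $x$ and $y$ give the same $2d+1$ readings, then every value of $f$ on $F$ is taken at least twice, so $f$ takes at most $|F|/2$ values there. On the other hand, the hypotheses on dimension allow us to perturb $f$ so that it takes more than $|F|/2$ values. One perturbation serves for periodic, preperiodic and non-periodic points, whether or not their orbits meet.

The argument uses no inverse branch of $T$, and it only requires the fibers of $T$ to be totally disconnected. In \S\ref{secObs} we state the result in this generality, as Theorem \ref{thmMain}, and give an application and a counterexample. The proof is in \S\ref{secProof}, which uses only the definitions and elementary remarks preceding that theorem.

\section{Observability}\label{secObs}

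Throughout, $X$ is a compact metric space and $C(X)$ is the space of continuous real functions on $X$ with the supremum norm. We work with the covering dimension: $\dim X\leq k$ means that every open cover has a finite open refinement such that no point lies in more than $k+1$ of its members. Passing to a closed subset does not increase the dimension. A nonempty compact metric space has dimension zero exactly when it is totally disconnected. In that case it is a finite disjoint union of compact sets of arbitrarily small diameter. See \cite{Eng} for these basic facts.

We keep the notation of \cite{AAM}. For a continuous map $T\colon X\to X$ and $f\in C(X)$ put
\begin{align*}
f_0^n(x)&=\bigl(f(x),f(Tx),\ldots,f(T^nx)\bigr),\\
\Delta_n(T)&=\{(x,y)\in X\times X:T^nx=T^ny\},\\
\per_n(T)&=\{x\in X:T^jx=x\text{ for some }1\leq j\leq n\}.
\end{align*}
The last two sets are closed. The function $f$ \emph{observes $T$ on $W\subseteq X\times X$ in $n$ steps} if $f_0^n(x)\neq f_0^n(y)$ whenever $(x,y)\in W$.

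\begin{df}
A continuous map is \emph{light} if all its fibers are totally disconnected.
\end{df}

Restrictions of light maps are light. So are the iterates of a light map $T$: if $C$ is connected and $T^eC$ is a point, then $T^{e-1}C$ is a connected subset of a fiber of $T$, hence a point, and by induction $C$ is a point.

\begin{thm}\label{thmMain}
Suppose that $T\colon X\to X$ is light, that $\dim X\leq d$, and that $\dim\per_n(T)<n/2$ for $1\leq n\leq 2d$. Then the functions that observe $T$ on $X\times X\setminus\Delta_{2d}(T)$ in $2d$ steps form a dense $G_\delta$ subset $\Omega$ of $C(X)$.
\end{thm}

This contains \cite{AAM}*{Theorem 2.3}, which is the following statement.

\begin{thm}[Achigar, Artigue and Monteverde]\label{thmAAM}
Suppose that $T\colon X\to X$ is continuous and locally injective, that $\dim X\leq d$, and that $\dim\per_n(T)<n/2$ for $1\leq n\leq 2d$. Then the functions that observe $T$ on $X\times X\setminus\Delta_{2d}(T)$ in $2d$ steps form a residual subset of $C(X)$.
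\end{thm}

\begin{proof}
The fibers of $T$ are compact and discrete, hence finite. Thus $T$ is light and Theorem \ref{thmMain} applies.
\end{proof}

A continuous map $T$ is \emph{positively cw-expansive} if there is $\delta>0$ such that every continuum $C\subseteq X$ with more than one point satisfies $\sup_{i\geq0}\diam T^iC>\delta$. In \cite{AAM}*{\S3} the next result is obtained under the additional hypothesis of local injectivity, which fails for instance for the tent map.

\begin{cor}
If $T\colon X\to X$ is positively cw-expansive and $\dim X\leq d$, then a generic $f\in C(X)$ observes $T$ on $X\times X\setminus\Delta_{2d}(T)$ in $2d$ steps.
\end{cor}

\begin{proof}
Suppose that a fiber of $T$, or a set $\per_n(T)$, is not totally disconnected. Being compact, it contains a non-trivial continuum, and therefore non-trivial continua $C$ of arbitrarily small diameter. In the first case $T^iC$ is a point for all $i\geq1$. In the second case $T^{n!}$ is the identity on $C$. In both cases $\sup_{i\geq0}\diam T^iC$ tends to zero with $\diam C$, a contradiction. So $T$ is light and $\dim\per_n(T)\leq0$ for all $n$, and Theorem \ref{thmMain} applies.
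\end{proof}

Theorem \ref{thmMain} is false for arbitrary continuous maps.

\begin{ex}
Let $I=[-1,1]$ and let $\psi\colon C\to I$ be a continuous surjection from the Cantor set. On the one-dimensional space
\[
X=(C\times C\times I)\sqcup(C\times I)\sqcup I\sqcup\{q\}
\]
define $T(c,c',t)=(c,\psi(c'))$, $T(c,t)=\psi(c)$ and $Tt=Tq=q$. The only periodic point is $q$. Let $f(q)=0$ and let $f$ be the coordinate $t$ elsewhere.

If $\|g-f\|<1/2$, then $g$ takes the value $v=g(q)$ on each copy of $I$, by the intermediate value theorem. So we can choose $t_2,c,t_1,c',t_0$, in this order, with
\[
g(t_2)=v,\quad\psi(c)=t_2,\quad g(c,t_1)=v,\quad\psi(c')=t_1,\quad g(c,c',t_0)=v.
\]
The point $x=(c,c',t_0)$ satisfies $g_0^2(x)=g_0^2(q)$, although $T^2x=t_2\neq q=T^2q$. Hence $\Omega$ is not dense.
\end{ex}

\section{Proof of Theorem \ref{thmMain}}\label{secProof}

We first compare our argument with the earlier ones. The proof in \cite{AAM} sorts the pairs of orbits into six cases. It handles them with three perturbation lemmas, which rest on the Menger--N\"obeling theorem, on unstable values and on general position. The proof in \cite{GLM} uses Ostrand's covering theorem \cite{Os}, and has separate density arguments for disjoint and for intersecting configurations. Here a single count replaces all these arguments.

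Several ingredients are borrowed. The reduction to countably many compact sets of pairs is used in \cites{Gut16,AAM,GLM}, and the sets of Lemma \ref{lemLocal} are the \emph{coherent sets} of \cite{GLM}. The use of Ostrand's theorem in this problem also comes from \cite{GLM}, and functions taking distinct constant values on small disjoint closed sets appear in \cite{Kato}. What we add is the count of values on the union of the two segments (Step 1 below), and the idea of pulling back the covers from a common forward iterate (Step 2).

\begin{lem}\label{lemLocal}
Let $u_1,\ldots,u_s\colon P\to X$ be continuous maps between compact metric spaces. Then $P$ is a countable union of compact sets $K$ such that, for all $i$ and $j$, either $u_i=u_j$ on $K$ or $u_i(K)\cap u_j(K)=\varnothing$.
\end{lem}

\begin{proof}
Fix a countable base of $X$. For given $i$ and $j$, the space $P$ is covered by the set $\{u_i=u_j\}$ and the sets $u_i^{-1}(\overline B)\cap u_j^{-1}(\overline{B'})$, where $B$ and $B'$ are basic open sets with disjoint closures. These compact sets have the required property for this pair $(i,j)$. Now take all intersections formed by one member from each of these finitely many countable covers.
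\end{proof}

The next lemma is Ostrand's theorem, pulled back by light maps. We include a proof by a standard threshold argument.

\begin{lem}\label{lemOstrand}
Let $R$ be a compact metric space of dimension $k\geq0$, let $\pi_j\colon A_j\to R$, $j\in J$, be finitely many light maps defined on compact metric spaces, and let $\eta>0$. Then there are closed sets $R_j\subseteq R$ such that:
\begin{enumerate}
\item each point of $R$ lies in $R_j$ for all but at most $k$ indices $j\in J$,
\item each $\pi_j^{-1}(R_j)$ is a finite disjoint union of compact sets of diameter less than $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $V\subseteq R$ \emph{small} if each $\pi_j^{-1}(V)$ can be covered by finitely many pairwise disjoint compact sets of diameter less than $\eta$. Every $z\in R$ has a small neighborhood. Indeed, the fiber $\pi_j^{-1}(z)$ is a finite disjoint union of such sets (single points, if it is finite). Thin closed neighborhoods of these sets are still disjoint and of diameter less than $\eta$. By compactness of $A_j$, they cover $\pi_j^{-1}(V)$ for some neighborhood $V$ of $z$, and we intersect these neighborhoods over $j$.

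Hence $R$ has a finite cover $\V$ by small open sets such that no point lies in more than $k+1$ of them. Let $(\varphi_V)_{V\in\V}$ be a subordinate partition of unity. Choose pairwise disjoint nonempty open intervals $I_j\subseteq\bigl(0,\frac1{k+1}\bigr)$, and define the closed sets
\[
R_j=\{z\in R:\varphi_V(z)\notin I_j\text{ for all }V\in\V\}.
\]
For each $z$, at most $k+1$ of the numbers $\varphi_V(z)$ are nonzero, and the largest is at least $\frac1{k+1}$. So at most $k$ of them lie in $\bigcup_jI_j$, which gives (1).

On $R_j$, the family $\{V\in\V:\varphi_V(z)\geq\sup I_j\}$ is nonempty and is a locally constant function of $z$. The level sets of this function partition $R_j$ into finitely many compact sets. Each of them lies in a member of $\V$ and is therefore small, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Apply Lemma \ref{lemLocal} on $P=X\times X$ to the maps
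\[
(x,y)\mapsto T^ix,\qquad(x,y)\mapsto T^iy,\qquad0\leq i\leq2d.
\]
Each of the resulting compact sets $K$ is contained in $\Delta_{2d}(T)$ or disjoint from it. For $K$ of the second kind, the set $\Omega(K)$ of functions that observe $T$ on $K$ in $2d$ steps is open, by compactness. The intersection of these countably many sets is $\Omega$. By Baire's theorem it suffices to fix one such $K\neq\varnothing$ and prove that $\Omega(K)$ is dense.

Let $u_1,\ldots,u_N\colon K\to X$ be the distinct restrictions to $K$ of the maps above. Their images $A_j=u_j(K)$ are pairwise disjoint compact sets. Write $O(x)=\{x,\ldots,T^{2d}x\}$. For every $p=(x,y)\in K$ the set
\[
F_p=O(x)\cup O(y)=\{u_1(p),\ldots,u_N(p)\}
\]
has exactly $N$ points, one in each $A_j$.

\medskip
{\sc Step 1: the count.} \emph{If $g\in C(X)$ takes more than $N/2$ values on $F_p$ for every $p\in K$, then $g\in\Omega(K)$.}

Let $p=(x,y)\in K$. Since $T^{2d}x\neq T^{2d}y$, we have $T^ix\neq T^iy$ for all $0\leq i\leq2d$. If $g_0^{2d}(x)=g_0^{2d}(y)$, then every point of $F_p$ shares its value with another point of $F_p$, and $g$ takes at most $N/2$ values on $F_p$.

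\medskip
{\sc Step 2: a common forward iterate.} By the choice of $K$, the segments $O(x)$ and $O(y)$ are disjoint for all $(x,y)\in K$ or for none. If they are disjoint, divide $\{1,\ldots,N\}$ into two \emph{blocks}, the indices of $O(x)$ and those of $O(y)$. Otherwise let $\{1,\ldots,N\}$ be a single block.

Fix a block $J$. Put $w=y$ if $J$ is the second of two blocks and $w=x$ otherwise, so that $|O(w)|\leq|J|$. Define $r\colon K\to X$ by $r(x,y)=T^{4d}w$, and let $R=r(K)$. We claim that:
\begin{enumerate}
\item[(a)] for each $j\in J$ there is $e_j\geq0$ such that $T^{e_j}\circ u_j=r$,
\item[(b)] $\dim R<|J|/2$.
\end{enumerate}
Claim (a) is clear if $u_j(x,y)=T^iw$. In the remaining case there is a single block, $u_j(x,y)=T^iy$, and $T^ax=T^by$ throughout $K$, where $0\leq i,a,b\leq2d$. Then $e_j=4d-a+b-i$ works.

If $|J|>2d$, then (b) follows from $\dim X\leq d$. If $|J|\leq2d$, then $w,\ldots,T^{2d}w$ are not all distinct, so $w$ falls within $2d$ steps into a cycle of length at most $|J|$. Thus $R\subseteq\per_{|J|}(T)$, and (b) follows from the hypothesis on periodic points.

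\medskip
{\sc Step 3: the perturbation.} Given $f\in C(X)$ and $\epsilon>0$, take $\eta>0$ such that $f$ varies by less than $\epsilon/2$ on every set of diameter less than $\eta$. For each block $J$, apply Lemma \ref{lemOstrand} to the light maps $\pi_j=T^{e_j}|_{A_j}\colon A_j\to R$, $j\in J$, and put $D_j=\pi_j^{-1}(R_j)\subseteq A_j$.

Let $p\in K$. By (a), we have $u_j(p)\in D_j$ if and only if $r(p)\in R_j$. By (b) and part (1) of the lemma, this holds for more than half of the indices in each block. Therefore
\begin{equation}\label{eqMajority}
u_j(p)\in D_j\quad\text{for more than $N/2$ indices }j\in\{1,\ldots,N\}.
\end{equation}

By part (2) of the lemma, each $D_j$ splits into finitely many disjoint compact pieces of diameter less than $\eta$. Since the $A_j$ are disjoint, so are all the pieces of $D_1,\ldots,D_N$. Assign to these pieces $E$ pairwise distinct constants $c_E$ with $|c_E-f|<\epsilon$ on $E$. By Tietze's theorem, the function equal to $c_E-f$ on each $E$ extends to some $h\in C(X)$ with $\|h\|\leq\epsilon$.

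The function $g=f+h$ equals $c_E$ on each piece $E$. For every $p\in K$, the points in \eqref{eqMajority} lie in different pieces, so $g$ takes more than $N/2$ values on $F_p$. By Step 1 we have $g\in\Omega(K)$, and $\|g-f\|\leq\epsilon$. Hence $\Omega(K)$ is dense.
\end{proof}

\end{document}
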